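# A short proof that the ball locally minimizes the $(d+1)$-th Dirichlet eigenvalue

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dai and Zhao proved, with a two-sided quantitative estimate, that the ball in $\mathbb R^d$ minimizes the Dirichlet eigenvalue $\lambda_{d+1}$ among its $C^{2,\alpha}$-small perturbations of equal volume. We give a short proof from one exact energy identity and the min–max principle. It uses no shape derivatives, analytic perturbation theory or elliptic regularity, and it needs the perturbation to be small only in the Lipschitz norm.

## 1. Introduction

Let $B$ be the unit ball of $\mathbb R^d$, $d\ge2$, let $S=\partial B$, and write $x=r\theta$ with $\theta\in S$. All functions are real. We write $\lambda_1(U)\le\lambda_2(U)\le\cdots$ for the Dirichlet eigenvalues of a bounded open set $U$, and $j_{\nu,k}$ for the positive zeros of the Bessel function $J_\nu$. Separation of variables gives
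$$\lambda_1(B)<\lambda:=\lambda_2(B)=\dots=\lambda_{d+1}(B)=j_{d/2,1}^2<\lambda_{d+2}(B).$$

For $h\in L^2(S)$, let $h_n$ be its component in the space $\mathcal H_n$ of spherical harmonics of degree $n$, and let $h_{\ge3}=\sum_{n\ge3}h_n$. With $\|\cdot\|_2$ the norm of $L^2(S)$, put
$$\|h\|_{1/2}^2=\sum_{n\ge0}(1+n)\|h_n\|_2^2,\qquad \mathscr D(h)=\|h_2\|_{1/2}+\|h_{\ge3}\|_{1/2}^2 .$$
For small $h$, define a domain of volume $|B|$ by
$$\Omega_h=\{r\theta:0\le r<\zeta\,(1+h(\theta))\},\qquad \zeta=\Big(\frac1{|S|}\int_S(1+h)^d\Big)^{-1/d}.$$
Finally, let $f_\ell(r)=r^{1-d/2}J_{\ell+d/2-1}(\sqrt\lambda\,r)$. For $\ell\ge2$ and $n\ge3$, set
$$t_\ell=\frac{f_\ell'(1)}{f_\ell(1)},\qquad p_n=\frac n{2n+d-2},\qquad A_n=d-1+p_nt_{n-1}+(1-p_n)t_{n+1}.$$

**Theorem.** *There are $\eta,c,C>0$, depending only on $d$, with the following properties. First, $A_n\ge c(1+n)$ for all $n\ge3$. Second, let $h$ be Lipschitz on $S$, with $h_0=h_1=0$ and $\delta:=\|h\|_{W^{1,\infty}(S)}<\eta$. Then*
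$$c\,\mathscr D(h)\le\lambda_{d+1}(\Omega_h)-\lambda\le C\,\mathscr D(h),\tag{1}$$
*and in particular $\lambda_{d+1}(\Omega_h)-\lambda\ge c\|h\|_{1/2}^2$. Moreover,*
$$\Big|\frac1d\sum_{j=2}^{d+1}\lambda_j(\Omega_h)-\lambda-\frac{2\lambda}{|S|}\sum_{n\ge3}A_n\|h_n\|_2^2\Big|\le C\delta\,\mathscr D(h).\tag{2}$$

The conditions $h_0=h_1=0$ remove infinitesimal dilations and translations.

### Previous results

The ball is conjectured to minimize $\lambda_{d+1}$ among all domains of its volume [2, Open Problem 11.4]. We consider only the local question.

Wolf and Keller [11] treated the disk by second-order perturbation expansions. Baur [3] gives such expansions for eigenvalue sums in dimensions two and three. Bucur, Lamboley, Nahon and Prunier [4] bound the absolute change of the sum of an eigenvalue cluster by the Faber–Krahn deficit.

The best previous result is due to Dai and Zhao [6]. Their main theorem, Theorem 1.2, is (1) for $h$ small in $C^{2,\alpha}$. Their Theorem 1.1 gives $A_n\ge c(1+n)$ and the expansion in (2) along $\varepsilon h$, for fixed smooth $h$ with $h_0=h_1=h_2=0$, with error $o(\varepsilon^2)$.

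To our knowledge, theirs is the only earlier proof. It has three parts:

1. The second variation is computed by differentiating a basis of the perturbed spectral subspace twice.
2. Its positivity is proved using Lorch's lower bound and a Rayleigh-sum upper bound for $j_{d/2,1}$.
3. The remainder is bounded uniformly in $h$, following the two-norm approach of Dambrine and Lamboley [7]. This is the longest part. It uses Schauder estimates and expands operator square roots, Riesz projections and Gram operators to all orders, with a combinatorial bound on the coefficients.

### What is new

We replace parts 1 and 3 by one observation. Let
$$q_U(v,w)=\int_U(\nabla v\cdot\nabla w-\lambda vw),\qquad q_U(v)=q_U(v,v).$$
An eigenfunction $\phi$ of $B$ with eigenvalue $\lambda$ solves $-\Delta\phi=\lambda\phi$ on all of $\mathbb R^d$. Hence, for every bounded open $U$ and every $\psi\in H_0^1(U)$, we have $q_U(\phi,\psi)=0$, and so
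$$q_U(\psi)=q_U(\psi-\phi)-q_U(\phi).\tag{3}$$
The last term is an explicit integral. For the relevant $\psi$, the difference $\psi-\phi$ is already of size $\|h\|_{1/2}$ in $H^1$. A crude change of variables, with relative error $O(\delta)$, therefore evaluates $q_U(\psi-\phi)$ up to $O(\delta\|h\|_{1/2}^2)$. This gives the first variation, the second variation and the uniform remainder at once.

Part 2 also becomes shorter: we prove $A_n>n-3$ without estimating $j_{d/2,1}$.

The Theorem contains both theorems of [6], and it weakens $C^{2,\alpha}$ to Lipschitz. To recover their Theorem 1.1, apply (2) to $\varepsilon h$; the error is then $O(|\varepsilon|^3)$.

Several ingredients are borrowed. Correcting eigenfunctions by an extension of their boundary values, and reading the splitting from a finite-dimensional form, is a known idea in domain perturbation; see Courtois [5], Kozlov [9] and Abatangelo, Léna and Musolino [1]. Our block decomposition is a form of the Schur complement. Section 4 follows the plan of [6], using the first-order splitting for $h_2$ and the trace for $h_{\ge3}$. It also uses the same harmonic decomposition and the same series for $t_\ell$. No result of these papers is assumed.

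Throughout, $c$, $C$ and the constants in $O(\cdot)$ depend only on $d$.

## 2. Standard facts about the ball

**The norm.** Let $Hb$ be the harmonic extension to $B$ of $b\in H^{1/2}(S)$. Then $\|b\|_{1/2}^2=\|b\|_2^2+\int_B|\nabla Hb|^2$. Dirichlet's principle, with the competitors $x_iHb$, $G\circ Hb$ and $rb(\theta)$, gives
$$\|\theta_ib\|_{1/2}\le C\|b\|_{1/2},\qquad \|G\circ b\|_{1/2}\le L\|b\|_{1/2},\qquad \|b\|_{1/2}\le C\|b\|_{W^{1,\infty}}.\tag{4}$$
Here $G(0)=0$, and $G$ is $L$-Lipschitz on an interval containing $0$ and the range of $b$.

**Invariant forms.** The spaces $\mathcal H_n$ are irreducible, pairwise inequivalent representations of the orthogonal group $\mathrm O(d)$. By Schur's lemma, every continuous $\mathrm O(d)$-invariant quadratic form on $H^{1/2}(S)$ equals $\sum_n\kappa_n\|b_n\|_2^2$ for some constants $\kappa_n$.

**Bessel functions.** For $\nu\ge0$, each zero $j_{\nu,k}$ is strictly increasing in $\nu$, and
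$$J_\nu(x)=\frac{(x/2)^\nu}{\Gamma(\nu+1)}\prod_{k\ge1}\Big(1-\frac{x^2}{j_{\nu,k}^2}\Big),\qquad \big(x^{\nu+1}J_{\nu+1}(x)\big)'=x^{\nu+1}J_\nu(x);\tag{5}$$
see [8, §§10.6, 10.21]. In particular, $f_\ell(1)\ne0$ for $\ell\ge2$. For $b\in\mathcal H_\ell$, the function $f_\ell(r)b(\theta)$ is a smooth solution of $-\Delta u=\lambda u$ on $\mathbb R^d$.

**The eigenspace.** The eigenfunctions of $B$ with eigenvalue $\lambda$ are
$$\phi_a(r\theta)=f(r)\,(a\cdot\theta),\qquad a\in\mathbb R^d,$$
where $f$ is a multiple of $f_1$ chosen so that $\|\phi_a\|_{L^2(B)}=|a|$. Put $\gamma=f'(1)$. The radial equation at $r=1$ and Rellich's identity $\int_S(\partial_r\phi_a)^2=2\lambda\int_B\phi_a^2$ [10] give
$$f(1)=0,\qquad f''(1)=-(d-1)\gamma,\qquad \gamma^2=2d\lambda/|S|.\tag{6}$$
Let $Z$ be the space of those $z\in H_0^1(B)$ that are $L^2$-orthogonal to every $\phi_a$.

**An extension operator.** For $b\in H^{1/2}(S)$ there is a unique $Eb\in Hb+Z$ such that
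$$q_B(Eb,z)=0\qquad\text{for all }z\in Z.\tag{7}$$
Indeed, in an $L^2$-orthonormal Dirichlet eigenbasis $(u_j)$ of $B$, these conditions say exactly that
$$Eb=Hb+\sum_{j:\ \lambda_j(B)\ne\lambda}\frac{\lambda}{\lambda_j(B)-\lambda}\,\langle Hb,u_j\rangle_{L^2(B)}\,u_j .$$
This formula shows that $E:H^{1/2}(S)\to H^1(B)$ is bounded.

By uniqueness, $E$ commutes with $\mathrm O(d)$, and $Eb=f_\ell(r)b(\theta)/f_\ell(1)$ when $b\in\mathcal H_\ell$ with $\ell\ge2$. In that case Green's formula gives $q_B(Eb)=t_\ell\|b\|_2^2$. By Schur's lemma,
$$T(b):=q_B(Eb)=\sum_{\ell\ge0}t_\ell\|b_\ell\|_2^2\qquad\text{for all }b\in H^{1/2}(S),\tag{8}$$
where $t_0,t_1$ are constants whose values we do not need.

## 3. Reduction to a quadratic form on $\mathbb R^d$

**Proposition.** *Let $\delta=\|h\|_{W^{1,\infty}(S)}$ be sufficiently small. Put $\sigma=\|h\|_{1/2}$ and $U=\{r\theta:0\le r<1+h(\theta)\}$. Let $\mu_1\le\dots\le\mu_d$ be the eigenvalues of the quadratic form*
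$$Q(a)=\gamma^2\,T\big((a\cdot\theta)h\big)-\gamma^2\int_S\Big(h-\frac{d-1}2h^2\Big)(a\cdot\theta)^2,\qquad a\in\mathbb R^d.$$
*Then, for $k=1,\dots,d$,*
$$\lambda_{k+1}(U)-\lambda=\mu_k+O\big(\delta|\mu_k|+\delta\sigma^2\big).$$

*Proof.* Note that $\sigma=O(\delta)$ by (4).

**Step 1: coordinates on $H_0^1(U)$.** The map $\Phi(r\theta)=r(1+h(\theta))\theta$ is bi-Lipschitz from $B$ onto $U$, and $\|\Phi-\mathrm{id}\|_{W^{1,\infty}(B)}=O(\delta)$. So composition with $\Phi$ maps $H_0^1(U)$ bijectively onto $H_0^1(B)$. For $w\in H^1(U)$, a change of variables gives
$$\begin{aligned}\|w\|_{L^2(U)}^2&=(1+O(\delta))\,\|w\circ\Phi\|_{L^2(B)}^2,\\ q_U(w)&=q_B(w\circ\Phi)+O\big(\delta\|w\circ\Phi\|_{H^1(B)}^2\big).\end{aligned}\tag{9}$$

The trace of $\phi_a\circ\Phi$ on $S$ is $b_a=f(1+h)\,(a\cdot\theta)$. The function $G(t)=f(1+t)-\gamma t$ vanishes at $0$ and is $O(\delta)$-Lipschitz on $[-\delta,\delta]$. So (4) gives
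$$\|b_a-\gamma(a\cdot\theta)h\|_{1/2}=O(\delta\sigma|a|),\qquad\text{and hence}\qquad \|Eb_a\|_{H^1(B)}=O(\sigma|a|).\tag{10}$$

Write any $u\in H_0^1(B)$ uniquely as $u=\phi_a+z$ with $a\in\mathbb R^d$ and $z\in Z$. Define $\psi$ on $U$ by
$$\psi\circ\Phi=\phi_a\circ\Phi-Eb_a+z .$$
The right side has zero trace, so $\psi\in H_0^1(U)$. Since $\phi_a$ is smooth on $\mathbb R^d$,
$$\|\psi\circ\Phi-u\|_{H^1(B)}\le\|\phi_a\circ\Phi-\phi_a\|_{H^1(B)}+\|Eb_a\|_{H^1(B)}\le C\delta|a|\le C\delta\|u\|_{L^2(B)}.$$
Thus $u\mapsto\psi\circ\Phi$ is a small perturbation of the identity of $H_0^1(B)$. It follows that $u\mapsto\psi$ is a linear bijection from $H_0^1(B)$ onto $H_0^1(U)$. The same estimate and (9) give
$$\|\psi\|_{L^2(U)}^2=(1+O(\delta))\,\|u\|_{L^2(B)}^2.\tag{11}$$

**Step 2: the energy.** We evaluate the two terms of (3) with $\phi=\phi_a$.

For the first term, $(\psi-\phi_a)\circ\Phi=z-Eb_a$, and $q_B(z-Eb_a)=q_B(z)+T(b_a)$ by (7). So (9), (10) and Poincaré's inequality give
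$$q_U(\psi-\phi_a)=q_B(z)+\gamma^2T\big((a\cdot\theta)h\big)+O\big(\delta\sigma^2|a|^2+\delta\|\nabla z\|_{L^2(B)}^2\big).$$

For the second term, near $r=1$ we have $|\nabla\phi_a|^2-\lambda\phi_a^2=f'(r)^2(a\cdot\theta)^2+O(f(r)^2|a|^2)$. By (6),
$$\big(|\nabla\phi_a|^2-\lambda\phi_a^2\big)r^{d-1}=\gamma^2\big(1-(d-1)(r-1)\big)(a\cdot\theta)^2+O\big((r-1)^2|a|^2\big).$$
Since $q_B(\phi_a)=0$, we obtain $q_U(\phi_a)$ by integrating this from $r=1$ to $r=1+h(\theta)$ and then over $S$:
$$q_U(\phi_a)=\gamma^2\int_S\Big(h-\frac{d-1}2h^2\Big)(a\cdot\theta)^2+O(\delta\sigma^2|a|^2).$$

Now (3) gives $q^-(u)\le q_U(\psi)\le q^+(u)$, where
$$q^\pm(u)=Q(a)\pm C\delta\sigma^2|a|^2+\int_B\big((1\pm C\delta)|\nabla z|^2-\lambda z^2\big).$$

**Step 3: min–max.** The forms $q^\pm$ do not couple $a$ and $z$, and $\|u\|_{L^2(B)}^2=|a|^2+\|z\|_{L^2(B)}^2$. Their eigenvalues with respect to $L^2(B)$ are therefore
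$$\mu_k\pm C\delta\sigma^2\quad(1\le k\le d)\qquad\text{and}\qquad(1\pm C\delta)\lambda_j(B)-\lambda\quad(j=1\text{ or }j\ge d+2).$$
Those in the first list are $O(\delta)$. For small $\delta$, one member of the second list is at most $-c$ and all the others are at least $c$. Hence the $(k+1)$-th eigenvalue of $q^\pm$ is $\mu_k\pm C\delta\sigma^2$.

Put $R(u)=q_U(\psi)/\|u\|_{L^2(B)}^2$. By the min–max principle for $q^\pm$, with $V$ ranging over subspaces of $H_0^1(B)$,
$$\rho_k:=\inf_{\dim V=k+1}\ \max_{u\in V\setminus\{0\}}R(u)=\mu_k+O(\delta\sigma^2).$$
Since $u\mapsto\psi$ is a linear bijection, $\lambda_{k+1}(U)-\lambda$ is the same min–max value of the quotient $q_U(\psi)/\|\psi\|_{L^2(U)}^2$. By (11), this quotient lies between $R-C\delta|R|$ and $R+C\delta|R|$. Both bounds are continuous increasing functions of $R$ when $C\delta<1$. Therefore $|\lambda_{k+1}(U)-\lambda-\rho_k|\le C\delta|\rho_k|$, which proves the Proposition. ∎

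## 4. Proof of the Theorem

**Positivity of $A_n$.** For $\ell\ge2$, logarithmic differentiation of the product in (5) gives
$$t_\ell-\ell=-\sum_{k\ge1}\frac{2\lambda}{j_{\ell+d/2-1,k}^2-\lambda}.$$
The denominators are positive and strictly increasing in $\ell$, so $t_\ell-\ell$ is strictly increasing.

The second formula in (5), with $\nu=d/2$, shows that $(r^df_2)'$ vanishes at $r=1$. This means that $t_2=-d$. Hence $t_\ell\ge\ell-d-2$, with strict inequality for $\ell>2$. Since $p_n\le\frac12$,
$$A_n>p_n(n-1)+(1-p_n)(n+1)-3\ge n-3\qquad(n\ge3).$$
Thus $A_n\ge c(1+n)$ with $c=\min(A_3/4,\,1/5)>0$.

**The expansion at fixed volume.** Let $h_0=h_1=0$, and keep the notation of the Proposition. Put
$$X=\|h_2\|_{1/2},\qquad Y=\|h_{\ge3}\|_{1/2}^2,\qquad \mathscr D=X+Y.$$
Since $X=O(\delta)$, we have $X^2=O(\delta\mathscr D)$, and $\sigma^2=X^2+Y\le\mathscr D$ for small $\delta$.

The functions $(a\cdot\theta)^2$ span $\mathcal H_0\oplus\mathcal H_2$, and $h_0=0$. Therefore
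$$Q(a)=M(a)+O(\sigma^2|a|^2),\qquad M(a):=-\gamma^2\int_Sh_2\,(a\cdot\theta)^2.\tag{12}$$
In particular, $\mu_k=O(\mathscr D)$.

Next, $\Omega_h=\zeta U$, so $\lambda_j(\Omega_h)=\zeta^{-2}\lambda_j(U)$. Since $h_0=0$, Taylor's formula gives
$$\zeta^{-2}=1+\frac{d-1}{|S|}\|h\|_2^2+O(\delta\sigma^2).$$
The Proposition now yields
$$\lambda_{k+1}(\Omega_h)-\lambda=\mu_k+\frac{(d-1)\lambda}{|S|}\|h\|_2^2+O(\delta\mathscr D),\qquad k=1,\dots,d.\tag{13}$$
This proves the upper bound in (1).

**The trace.** Average (13) over $k$, using $\sum_k\mu_k=\sum_iQ(e_i)$ for the standard basis $(e_i)$. With $\sum_i\theta_i^2=1$ and the value of $\gamma^2$ from (6), we get
$$\frac1d\sum_{j=2}^{d+1}\lambda_j(\Omega_h)-\lambda=\frac{2\lambda}{|S|}F(h)+O(\delta\mathscr D),\qquad F(h):=\sum_{i=1}^dT(\theta_ih)+(d-1)\|h\|_2^2 .$$
The sum in $F$ is the trace of the form $a\mapsto T((a\cdot\theta)h)$, so $F$ is $\mathrm O(d)$-invariant. It is continuous on $H^{1/2}(S)$ by (4). Schur's lemma gives $F(h)=\sum_nF(h_n)$.

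Fix $n\ge3$, and let $P$ be the homogeneous harmonic polynomial of degree $n$ that equals $h_n$ on $S$. Both $\partial_iP$ and $x_iP-|x|^2\partial_iP/(2n+d-2)$ are harmonic. Hence $\theta_ih_n\in\mathcal H_{n-1}\oplus\mathcal H_{n+1}$, and its component of degree $n-1$ is $\partial_iP/(2n+d-2)$. By Euler's identity,
$$\sum_i\|(\theta_ih_n)_{n-1}\|_2^2=\sum_i\int_S\frac{\theta_ih_n\,\partial_iP}{2n+d-2}=p_n\|h_n\|_2^2 .$$
Since $\sum_i\|\theta_ih_n\|_2^2=\|h_n\|_2^2$, the components of degree $n+1$ contribute the remaining $(1-p_n)\|h_n\|_2^2$. So $F(h_n)=A_n\|h_n\|_2^2$ by (8). As $F(h_2)=O(X^2)=O(\delta\mathscr D)$, this proves (2).

**The lower bound.** The form $M$ in (12) has trace $-\gamma^2\int_Sh_2=0$. It vanishes identically only if $h_2=0$, because $h_2$ lies in the span of the functions $(a\cdot\theta)^2$. So its largest eigenvalue is positive whenever $h_2\ne0$. By homogeneity and compactness of the unit sphere of $\mathcal H_2$, that eigenvalue is at least $cX$. Thus $\mu_d\ge cX-C\sigma^2$.

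Put $\Lambda=\lambda_{d+1}(\Omega_h)-\lambda$. For suitable $c_1,C_1>0$ depending only on $d$,
$$\Lambda\ge c_1X-C_1Y-C_1\delta\mathscr D,\qquad\qquad \Lambda\ge c_1Y-C_1\delta\mathscr D.$$
The first inequality follows from (13) with $k=d$. The second follows from (2) and $A_n\ge c(1+n)$, because $\lambda_{d+1}$ is at least the mean of $\lambda_2,\dots,\lambda_{d+1}$.

Add $K=1+C_1/c_1$ times the second inequality to the first:
$$(1+K)\Lambda\ge\big(c_1-(1+K)C_1\delta\big)\mathscr D .$$
For small $\delta$ this is the lower bound in (1). Since $\mathscr D\ge\sigma^2$, it also gives $\Lambda\ge c\|h\|_{1/2}^2$. ∎

**Remark.** The Lipschitz norm in the Theorem cannot be replaced by a $C^{0,\beta}$ norm with $\beta<1$. Take $d=2$ and $h=n^{-\kappa}\cos n\vartheta$, where $\vartheta$ is the polar angle and $\beta<\kappa<1$. Then $h\to0$ in $C^{0,\beta}$ as $n\to\infty$. The domain $\Omega_h$ contains a disk of radius $1-O(n^{-\kappa})$, so $\lambda_3(\Omega_h)-\lambda\le Cn^{-\kappa}$. But $\mathscr D(h)=\pi(1+n)n^{-2\kappa}$, so the lower bound in (1) fails for large $n$.
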